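\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3.2cm,right=3.2cm]{geometry}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}

\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[Semi-Markov random evolutions with arbitrary semigroups]{Semi-Markov random evolutions with arbitrary semigroups: from Boltzmann-type equations to infinite collision rates}
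\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ricciuti and Toaldo derived a non-local Boltzmann-type equation for semi-Markov random evolutions built from groups of isometries and smooth data. We prove that it holds for arbitrary contraction semigroups, bounded data, jump rates and strictly increasing subordinators, and that its solution is unique in the absence of explosion. We characterize the driftless subordinators for which the non-local operator can always be computed by Phillips' integral. On Hilbert spaces the equation is then extended to unbounded collision operators and to infinitely fast switching, with no condition linking the generators. A sector condition on the Laplace exponent, true in the stable case and false in the Markov case, is necessary and sufficient for these limits to exist for all semigroups.
\end{abstract}

\maketitle
\tableofcontents

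\section{Introduction}
Kac's solution of the telegraph equation by means of a particle with randomly reversed velocity \cite{kac} was the origin of the theory of random evolutions. In the formulation of Griego and Hersh \cite{GH}, a Markov chain on a set $S$, with rates $\theta_v$ and jump kernel $h$, selects which of the semigroups $T_v(t)$, $v\in S$, acts on a Banach space $\mfB$. If $G_v$ generates $T_v$, the expected evolution solves the abstract linear Boltzmann equation
\begin{align}
(\partial_t-G_v)q_v=(Qq)_v,\qquad (Qq)_v:=\theta_v\int_S(q_{v'}-q_v)\,h_v(dv').\label{markov}
\end{align}

Non-exponential waiting times lead to the semi-Markov random evolutions of Korolyuk and Swishchuk \cite{KS}. Ricciuti and Toaldo \cite[Theorem 3.10]{RT} discovered what becomes of \eqref{markov} when the chain is time-changed by the inverse of a subordinator with Laplace exponent $f$:
\begin{align}
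f(\partial_t-G_v)\big(q_v(t)-T_v(t)u(v)\big)=(Qq)_v(t),\qquad q_v(0)=u(v).\label{intro}
\end{align}
Their theorem requires the $T_v$ to be groups of isometries whose generators share a domain. The rates are bounded, and the subordinator is driftless with absolutely continuous marginals. The generators must also be uniformly bounded on all the vectors obtained by applying products of the groups to $u$. Uniqueness is not considered.

The related well-posedness results known to us concern special families $T_v$. The case $G_v=0$ is that of time-fractional Kolmogorov equations \cite{chen,ORT}. Chen, Deng and Xu \cite{CDX} allow a general Markov process in place of the chain, when $G_v$ is a bounded scalar function of $v$. Ascione, Scalas, Toaldo and Torricelli \cite{ASTT} treat $f(\partial_t-G)$ for a single generator, and averages of fractional material derivatives are studied in \cite{PTW,wos}.

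Our first aim is to remove the hypotheses listed above. Theorem \ref{main} shows that \eqref{intro} holds at every $t>0$ for all contraction semigroups, bounded data, rates and strictly increasing subordinators, which may depend on the state. The solution is unique unless the process explodes. Here $-f(\partial_t-G_v)$ is the full generator of the subordinate semigroup introduced in \cite{RT}. It is natural to ask whether it is still given by Phillips' integral, and Theorem \ref{phillips} gives a necessary and sufficient condition on $f$. The answer is positive for all driftless special Bernstein functions, and negative for some subordinators admitted in \cite{RT}. For $f(\lambda)=\lambda^\alpha$ the positive part corresponds to the theorem of Berens, Butzer and Westphal \cite{BBW}; see \cite{schilling} for a different approximation of subordinate generators.

Our second aim is to go beyond stepped processes. One would like to replace $Q$ by an unbounded Markov generator, as in the fractional kinetic equation of \cite{FJBE}, or to let the rate of switching diverge, as in the superdiffusive limits of \cite{MSSZ,RT}. Those works deal with translations, which commute. For non-commuting semigroups, the classical averaging theorems \cite{KS,kurtz} need finite mean waiting times and assumptions on the domains of the $G_v$. We prove in Theorem \ref{limit} that, on a Hilbert space, both limits exist \emph{for every family of contraction semigroups}, and are the unique variational solutions of the corresponding equations. The unbounded collision operator is assumed to be sectorial, and $f$ must satisfy
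\begin{align}
\sup_{y\in\R}\frac{|\im f(1+iy)|}{\re f(1+iy)}<\infty.\label{sector}
\end{align}
This holds for $f(\lambda)=\lambda^\alpha$, $0<\alpha<1$, and fails in the Markov case $f(\lambda)=\lambda$. Theorem \ref{sharp} shows that \eqref{sector} is necessary. It also shows that neither the Hilbert structure nor the sectoriality of the collision operator can be dropped, whatever $f$ is.

This part is inspired by two results of Kato: fractional powers of maximal accretive operators are sectorial \cite{kato61}, and Trotter's formula holds for closed sectorial forms with no assumption on their domains \cite{kato78}. Matolcsi \cite{mat} proved a converse to the latter, and forms were used for averaging Markov diffusions in \cite{BKK}.

\section{Assumptions and preliminaries}

\subsection{Subordinators}
All Bernstein functions below have the form
\begin{align*}
f(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda s})\,\nu(ds),\qquad \re\lambda\ge0,
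\end{align*}
with $b\ge0$ and $\int(s\wedge1)\nu(ds)<\infty$, and are unbounded on $(0,\infty)$. Equivalently, the subordinator $\sigma$ with $\E e^{-\lambda\sigma(r)}=e^{-rf(\lambda)}$ is strictly increasing. We write $\mu_r$ for the law of $\sigma(r)$, and
\begin{align*}
\bar\nu(s)=\nu(s,\infty),\qquad L(t)=\inf\{r:\sigma(r)>t\},\qquad \Lambda=\int_0^\infty\mu_r\,dr.
\end{align*}
The potential measure $\Lambda$ has Laplace transform $1/f$. It has no atoms, since $\sigma$ visits each point at most once.

We will use two classical theorems. The first is Kesten's (see \cite[Chapter III, Proposition 2 and Theorem 4]{bertoin}): if $b=0$, then for every $t>0$
\begin{align}
\int_{[0,t)}\bar\nu(t-s)\,\Lambda(ds)=P\big(\sigma(L(t)-)<t<\sigma(L(t))\big)=1.\label{kesten}
\end{align}
The second is Phillips' \cite[Theorem 13.6]{SSV}. If $(U_s)$ is a strongly continuous contraction semigroup with generator $B$, then so is $\mathfrak U_r=\int U_s\,\mu_r(ds)$. The domain of its generator $-f(-B)$ contains $\Dom(B)$, where
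\begin{align}
f(-B)x=-bBx+\int_0^\infty(x-U_sx)\,\nu(ds).\label{phil}
\end{align}

\subsection{Assumptions}
Let $S$ be a measurable space. The following assumptions are in force throughout.
\begin{itemize}
\item[A1)] For each $v\in S$, $(T_v(t))_{t\ge0}$ is a strongly continuous contraction semigroup, with generator $G_v$, on a separable Banach space $\mfB$. The maps $v\mapsto T_v(t)x$ are measurable. The datum $u:S\to\mfB$ is bounded and measurable.
\item[A2)] Under $P^v$, $(v_n)_{n\ge1}$ is a Markov chain with kernel $h$ and $v_1=v$. Given the chain, the waiting times $J_n$ are independent with laws $F_{v_n}$, where
\begin{align*}
\int_0^\infty e^{-\lambda s}F_v(ds)=\frac{\theta_v}{\theta_v+f_v(\lambda)}.
\end{align*}
The rates $\theta_v\in(0,\infty)$ and the Bernstein functions $f_v$ depend measurably on $v$.
\end{itemize}
Separability serves only for measurability. It can be dropped if $u$ and the maps $v\mapsto T_v(t)x$ have separable range, since the smallest closed invariant subspace containing $u(S)$ is then separable.

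The law $F_v$ is that of a subordinator with exponent $f_v$ at an independent exponential time of rate $\theta_v$. Thus $F_v\le\theta_v\Lambda_v$, where $\Lambda_v$ is the potential measure, and $F_v$ has no atoms. Laplace transforms give
\begin{align}
(\delta_0+\theta_v\Lambda_v)*F_v=\theta_v\Lambda_v,\qquad(\delta_0+\theta_v\Lambda_v)*(\delta_0-F_v)=\delta_0.\label{resolvent}
\end{align}
When $f_v=f$ for all $v$, A2) describes a Markov chain time-changed by $L$, as in \cite{RT}. State-dependent exponents were considered in \cite{ORT}.

\subsection{The random evolution}
Let $\tau_0=0$, $\tau_n=J_1+\dots+J_n$ and $\tau_\infty=\lim_n\tau_n$. For $\tau_{n-1}\le t<\tau_n$ put $N(t)=n-1$, $V(t)=v_n$ and
\begin{align}
\cT(t)=T_{v_1}(J_1)\cdots T_{v_{n-1}}(J_{n-1})\,T_{v_n}(t-\tau_{n-1}).\label{order}
\end{align}
The expected evolution and the free evolution are
\begin{align*}
q_v(t)=\E^v\big[\cT(t)u(V(t));\,t<\tau_\infty\big],\qquad w_v(t)=T_v(t)u(v).
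\end{align*}
We say that $V$ does not explode if $P^v(\tau_\infty=\infty)=1$ for all $v$. This is so if $f_v=f$ and $\bar\theta=\sup_v\theta_v<\infty$, because Markov's inequality then gives
\begin{align}
P^v(\tau_n\le t)\le e^{\lambda t}\big(\bar\theta/f(\lambda)\big)^n,\qquad\lambda>0.\label{tail}
\end{align}
Taking $\lambda$ large, we also get $\sup_v\E^vM^{N(t)}<\infty$ for every $M\ge1$ in this case.

\begin{os}
In \cite{RT} the factors of $\cT(t)$ are written in the opposite order, which makes no difference for commuting groups. The order \eqref{order} is the one that yields, in general, the renewal equation on which the proof of \cite[Theorem 3.10]{RT} is based.
\end{os}

\section{Boltzmann-type equations for arbitrary semigroups}
The argument of \cite{RT} conjugates by $T_v(-t)$ and differentiates $q_v$, and neither operation is available under A1). We invert $f(\partial_t-G_v)$ instead, and then compare \eqref{intro} with the renewal equation.

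\subsection{The operator $f(\partial_t-G_v)$ and its inverse}
For a locally bounded Borel function $\phi:[0,\infty)\to\mfB$, let $U^v_s\phi(t)=T_v(s)\phi(t-s)$ if $s\le t$, and $U_s^v\phi(t)=0$ otherwise. For a locally finite signed measure $m$ on $[0,\infty)$ put
\begin{align*}
(m\star_v\phi)(t)=\int_{[0,t]}T_v(s)\phi(t-s)\,m(ds).
\end{align*}
By Fubini's theorem, $m\star_v(m'\star_v\phi)=(m*m')\star_v\phi$. If $m$ has no atoms and $\phi$ is continuous, then $m\star_v\phi$ vanishes at $0$ and is continuous, by dominated convergence.

The operators $U_s^v$ form a strongly continuous contraction semigroup on $L^1([0,T];\mfB)$, and the subordinate semigroup is $\mathfrak U^v_r\phi=\mu_r\star_v\phi$. We denote the generator of the latter by $\mathfrak A_v$, and define
\begin{align}
f(\partial_t-G_v)\phi(t):=\lim_{r\downarrow0}\frac{\phi(t)-\mathfrak U^v_r\phi(t)}{r}\label{defop}
\end{align}
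whenever the limit exists in $\mfB$. The operator in \cite{RT} is the restriction of $-\mathfrak A_v$ to a class of smooth functions \cite[Lemma 3.4]{RT}. The next lemma shows, in particular, that \eqref{defop} is consistent with it.

\begin{lem}\label{inverse}
Let $\phi,g:[0,\infty)\to\mfB$ be continuous, with $\phi(0)=0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\phi=\Lambda\star_vg$;
\item[(b)] $f(\partial_t-G_v)\phi(t)=g(t)$ for every $t>0$;
\item[(c)] $\phi\in\Dom(\mathfrak A_v)$ and $-\mathfrak A_v\phi=g$ in $L^1([0,T];\mfB)$, for every $T>0$.
\end{itemize}
\end{lem}
\begin{proof}
Assume (a). Since $\Lambda-\mu_r*\Lambda=\int_0^r\mu_\rho\,d\rho$, we have
\begin{align*}
\frac{\phi(t)-\mathfrak U_r^v\phi(t)}r=\frac1r\int_0^r\E\big[T_v(\sigma(\rho))g(t-\sigma(\rho));\,\sigma(\rho)\le t\big]\,d\rho.
\end{align*}
This is bounded by $\sup_{[0,t]}\|g\|$ and tends to $g(t)$ for every $t>0$. Hence (b) and (c) hold.

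For the converses we may subtract $\Lambda\star_vg$ from $\phi$, and so assume $g=0$. Under (c), $\phi$ is fixed by $\mathfrak U_r^v$, whose norm is at most $P(\sigma(r)\le T)$. Letting $r\to\infty$ gives $\phi=0$. Under (b) we use a maximum principle (compare \cite{ASTT}). Suppose that $e^{-t}\|\phi(t)\|$ has a positive maximum on $[0,T]$, attained at $t_0$. Then $t_0>0$ and $\|U_s^v\phi(t_0)\|\le e^{-s}\|\phi(t_0)\|$ for all $s$. Therefore
\begin{align*}
\|\phi(t_0)-\mathfrak U_r^v\phi(t_0)\|\ge(1-e^{-rf(1)})\|\phi(t_0)\|,
\end{align*}
and the limit \eqref{defop} cannot vanish at $t_0$.
\end{proof}

\subsection{The renewal equation}
Let $\cC$ be the class of functions $(v,t)\mapsto p_v(t)\in\mfB$ which are measurable in $v$, continuous in $t\ge0$, and bounded on $S\times[0,T]$ for every $T$. If $p\in\cC$, then $(hp)_v(t):=\int p_{v'}(t)h_v(dv')$ is also in $\cC$.

\begin{lem}\label{renewal}
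The function $q$ belongs to $\cC$, and $p=q$ solves
\begin{align}
p_v-w_v=F_v\star_v\big((hp)_v-w_v\big),\qquad v\in S.\label{ren}
\end{align}
\end{lem}
\begin{proof}
By A1), $(v,t,x)\mapsto T_v(t)x$ is jointly measurable. Hence $q$ is measurable, and it is bounded by $\|u\|_\infty$. Under $P^v$, the variable $J_1$ has no atoms and is independent of $(v_{n+1},J_{n+1})_{n\ge1}$, whose law is $\int P^{v'}h_v(dv')$. Thus a fixed $t\ge0$ is a.s.\ different from all $\tau_n$, $1\le n\le\infty$. The path $s\mapsto\cT(s)u(V(s))\mathbf 1_{\{s<\tau_\infty\}}$ is then a.s.\ continuous at $t$, and so is its expectation. Conditioning on $J_1$ gives
\begin{align*}
q_v(t)=F_v(t,\infty)\,w_v(t)+\big(F_v\star_v(hq)_v\big)(t).
\end{align*}
This is \eqref{ren}, because $(F_v\star_vw_v)(t)=F_v[0,t]\,w_v(t)$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{te}\label{main}
Under A1) and A2), the function $q$ satisfies
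\begin{align}
f_v(\partial_t-G_v)\big(q_v(t)-T_v(t)u(v)\big)=\theta_v\int_S\big(q_{v'}(t)-q_v(t)\big)h_v(dv'),\qquad q_v(0)=u(v),\label{eq}
\end{align}
for every $v\in S$ and every $t>0$. If $V$ does not explode, $q$ is the only solution in $\cC$. If $V$ explodes, uniqueness fails already for $T_v\equiv I$ and a constant datum $u\ne0$.
\end{te}
\begin{proof}
By Lemma \ref{inverse}, a function $p\in\cC$ solves \eqref{eq} if and only if
\begin{align}
p_v-w_v=\Lambda_v\star_v(Qp)_v,\qquad v\in S.\label{volterra}
\end{align}
Since $(Qp)_v=\theta_v((hp)_v-w_v)-\theta_v(p_v-w_v)$, this can be written as
\begin{align*}
(\delta_0+\theta_v\Lambda_v)\star_v(p_v-w_v)=\theta_v\Lambda_v\star_v\big((hp)_v-w_v\big).
\end{align*}
By \eqref{resolvent}, the last equation is equivalent to \eqref{ren}. Hence $q$ is a solution, by Lemma \ref{renewal}.

Let $p$ be another solution and put $d_v(t)=\|p_v(t)-q_v(t)\|$. Iterating \eqref{ren} we find
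\begin{align*}
d_v(t)\le\E^v\big[d_{v_{n+1}}(t-\tau_n);\,\tau_n\le t\big]\le P^v(\tau_n\le t)\sup_{S\times[0,t]}d,
\end{align*}
which tends to zero if $V$ does not explode. Finally, if $T_v\equiv I$ and $u$ is constant, both $u$ and $q_v(t)=P^v(t<\tau_\infty)u$ solve \eqref{eq}.
\end{proof}

\begin{os}
If $f_v=f$ and the rates are bounded, contractivity can be relaxed to $\|T_v(t)\|\le Me^{\omega t}$, with $\omega\ge0$. Indeed $\|\cT(t)\|\le M^{N(t)+1}e^{\omega t}$, and \eqref{tail} provides both the domination in Lemma \ref{renewal} and the limit $M^nP^v(\tau_n\le t)\to0$ needed for uniqueness. In Lemma \ref{inverse} one uses the weight $e^{-(1+\omega)t}$ and an equivalent norm in which $\|T_v(t)\|\le e^{\omega t}$. For finite $S$ this covers all strongly continuous semigroups.
\end{os}

\subsection{On the validity of Phillips' integral}
In this subsection $f_v=f$ and $b=0$. Put
\begin{align*}
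D^v_\epsilon\phi(t)=\int_{(\epsilon,\infty)}\big(\phi(t)-U_s^v\phi(t)\big)\,\nu(ds).
\end{align*}
We ask whether \eqref{eq} holds in the explicit form
\begin{align}
\lim_{\epsilon\downarrow0}D_\epsilon^v(q_v-w_v)(t)=(Qq)_v(t).\label{explicit}
\end{align}
Consider the signed measures $n_\epsilon=\bar\nu(\epsilon)\delta_0-\nu|_{(\epsilon,\infty)}$ and $K_\epsilon=n_\epsilon*\Lambda$. By \eqref{volterra},
\begin{align}
D_\epsilon^v(q_v-w_v)(t)=\int_{[0,t]}\psi(s)\,K_\epsilon(ds),\qquad\psi(s):=T_v(s)(Qq)_v(t-s).\label{psi}
\end{align}
The measure $K_\epsilon$ has no atoms, and its distribution function is
\begin{align*}
k_\epsilon(t)=\int_{[0,t]}\bar\nu\big((t-s)\vee\epsilon\big)\,\Lambda(ds).
\end{align*}
This is the probability that $\sigma$ passes the level $t$ by a jump larger than $\epsilon$. By \eqref{kesten}, $k_\epsilon(t)\uparrow1$ as $\epsilon\downarrow0$, for every $t>0$. Below, $\Var$ denotes total variation.

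\begin{lem}\label{kernel}
Let $t>0$. If $\psi:[0,t]\to\mfB$ is continuous and of bounded variation, then $\int_{[0,t]}\psi\,dK_\epsilon\to\psi(0)$ as $\epsilon\downarrow0$. Moreover,
\begin{align}
\int_0^\infty e^{-s}|K_\epsilon|(ds)\le\frac{2}{1-e^{-t}}\,|K_\epsilon|[0,t].\label{local}
\end{align}
\end{lem}
\begin{proof}
Integration by parts gives
\begin{align*}
\int_{[0,t]}\psi\,dK_\epsilon-\psi(0)=(k_\epsilon(t)-1)\psi(t)+\int_0^t(1-k_\epsilon)\,d\psi.
\end{align*}
This tends to zero by dominated convergence, as the variation measure of $\psi$ has no atom at $0$.

Let $\rho$ be the law of $\sigma(L(t))$, which is carried by $[t,\infty)$. The strong Markov property gives $\Lambda=\Lambda|_{[0,t]}+\rho*\Lambda$. Hence $K_\epsilon=H+\rho*K_\epsilon$, with $H=n_\epsilon*(\Lambda|_{[0,t]})$. The measure $H$ has total mass zero, agrees with $K_\epsilon$ on $[0,t]$, and is non-positive on $(t,\infty)$. Its total variation is therefore at most $2|K_\epsilon|[0,t]$. The left side $X$ of \eqref{local} is finite and thus satisfies $X\le2|K_\epsilon|[0,t]+e^{-t}X$.
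\end{proof}

\begin{te}\label{phillips}
Consider the condition
\begin{align}
\limsup_{\epsilon\downarrow0}\Var_{[0,1]}k_\epsilon<\infty.\label{var}
\end{align}
\begin{enumerate}
\item If \eqref{var} holds, then \eqref{explicit} holds for all evolutions and data, at every $v\in S$ and $t>0$.
\item If \eqref{var} fails, consider the telegraph evolution on $C_0(\R)$, given by $S=\{\pm1\}$, $h_v=\delta_{-v}$, $\theta_v=\theta$ and $T_v(t)x=x(\cdot+vt)$. For each sufficiently small $t>0$ there is a datum for which $D^1_\epsilon(q_1-w_1)(t)$ is unbounded as $\epsilon\downarrow0$.
\item Condition \eqref{var} holds if $f$ is special, i.e., if $\lambda/f(\lambda)$ is a Bernstein function (possibly with a constant term). It fails for
\begin{align}
f(\lambda)=\log(1+\lambda)+\sum_{j\ge1}(j!)^2\big(1-e^{-\lambda/(j!)^3}\big),\label{bad}
\end{align}
whose subordinator is driftless and has absolutely continuous marginals.
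\end{enumerate}
\end{te}
\begin{proof}
By \eqref{local}, for any fixed $t>0$, condition \eqref{var} is equivalent to $\limsup_{\epsilon\downarrow0}|K_\epsilon|[0,t]<\infty$.

(1) The function $\psi$ in \eqref{psi} is continuous. Approximate it uniformly by piecewise linear functions and apply Lemma \ref{kernel}.

(2) Let $F$ be the law of the waiting times and fix $t>0$ with $F[0,t]<1/2$. Take $u(1)=0$ and $u(-1)=x$. Then $w_1=0$ and $q_1=F\star_1q_{-1}$. With $K'_\epsilon=n_\epsilon*F$, the value of the function $D_\epsilon^1q_1(t)\in C_0(\R)$ at the point $t$ is
\begin{align*}
\ell_\epsilon(x)=\int_{[0,t]}\big(q_{-1}(t-s)\big)(t+s)\,K_\epsilon'(ds).
\end{align*}
Considering the event $\{J_1>t\}$, we see that the integrand differs from $x(2s)$ by at most $2F[0,t]\|x\|$. Hence $\|\ell_\epsilon\|\ge(1-2F[0,t])\,|K'_\epsilon|[0,t]$. By \eqref{resolvent}, $\theta K_\epsilon=K'_\epsilon*(\delta_0+\theta\Lambda)$, so $|K'_\epsilon|[0,t]$ is unbounded as $\epsilon\downarrow0$. The uniform boundedness principle provides the required $x$.

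(3) If $f$ is special, $\Lambda$ has a non-increasing density $\ell$ \cite[Theorem 11.3]{SSV}. For $t\le\epsilon$ we have $k_\epsilon(t)=\bar\nu(\epsilon)\Lambda[0,t]$. For $t\ge\epsilon$, \eqref{kesten} gives
\begin{align*}
k_\epsilon(t)=1-\int_0^\epsilon\big(\bar\nu(s)-\bar\nu(\epsilon)\big)\,\ell(t-s)\,ds.
\end{align*}
Thus $k_\epsilon$ is non-decreasing, and its variation is at most $1$.

The subordinator of \eqref{bad} has a gamma component, hence absolutely continuous marginals. Put $c=(n!)^2$, $\epsilon=((n+1)!)^{-3}$ and $z=1+2\pi i(1-1/n)(n!)^3$. At $\lambda=z$, the terms $j=n$ and $j=n+1$ of the series are, respectively,
\begin{align*}
-2\pi ic/n+O(c/n^2)\qquad\text{and}\qquad 2\pi ic/n+O(c/n^2).
\end{align*}
The moduli of the other terms add up to at most
\begin{align*}
2\sum_{j<n}(j!)^2+|z|\sum_{j\ge n+2}\frac1{j!}=O(c/n^2).
\end{align*}
The gamma component has L\'evy measure $e^{-s}ds/s$ and contributes $O(n\log n)$, with or without truncation at $\epsilon$. Hence $f(z)=O(c/n^2)$. The truncated exponent $f^\epsilon(z)=\int_{(\epsilon,\infty)}(1-e^{-zs})\nu(ds)$ contains only the terms $j\le n$, so $|f^\epsilon(z)|\sim2\pi c/n$. Consequently $|\int e^{-zs}K_\epsilon(ds)|=|f^\epsilon(z)/f(z)|\to\infty$. Since $\re z=1$, \eqref{local} shows that \eqref{var} fails.
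\end{proof}

For smooth data no condition on $f$ is needed, and the integral converges absolutely. The hypothesis of \cite[Lemma 3.5]{RT} is the one below with a constant in place of $C^n$.

\begin{prop}
Let the rates be bounded. Suppose that, for some $C\ge1$, every vector of the form $x=T_{v_1}(t_1)\cdots T_{v_n}(t_n)u(v_n)$ belongs to the domain of every $G_v$, with $\|G_vx\|\le C^n$. Then, for all $v\in S$ and $t>0$, the function $\phi=q_v-w_v$ satisfies
\begin{align*}
\int_0^\infty\big(\phi(t)-U_s^v\phi(t)\big)\,\nu(ds)=(Qq)_v(t)
\end{align*}
as a Bochner integral. The hypothesis is automatic if $S$ is finite and the $G_v$ have a common domain containing $u(S)$.
\end{prop}
\begin{proof}
For $r\le t$ we have $\|T_v(\delta)q_{v'}(r)-q_{v'}(r)\|\le\delta\,\E^{v'}C^{N(t)+1}$. The path $r\mapsto\cT(r)u(V(r))$ is $C$-Lipschitz between the epochs $\tau_n$, so $\Var_{[0,t]}q_{v'}\le Ct+2\|u\|_\infty\E^{v'}N(t)$. Both bounds are uniform in $v'$ by \eqref{tail}, and pass to $(Qq)_v$ up to a factor $2\theta_v$. Hence $\psi$ in \eqref{psi} has bounded variation, and Lemma \ref{kernel} gives \eqref{explicit}.

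Extend $\psi$ by zero beyond $t$. Let $m$ be its variation measure on $[0,t]$, with an additional mass $\|\psi(t)\|$ at $t$. Then $\|\psi(r)-\psi(r+s)\|\le m[r,r+s)$, while $\phi(t)-U_s^v\phi(t)=\int(\psi(r)-\psi(r+s))\Lambda(dr)$. By Tonelli's theorem and \eqref{kesten},
\begin{align*}
\int_0^\infty\|\phi(t)-U_s^v\phi(t)\|\,\nu(ds)\le\int m(dy)\int_{[0,y)}\bar\nu(y-r)\,\Lambda(dr)\le m[0,t]<\infty.
\end{align*}
For the last assertion, the graph norms of the $G_v$ are equivalent by the closed graph theorem, and each $T_v(t)$ is a contraction for its own graph norm.
\end{proof}

\section{Infinite collision rates and averaging}
In this section $f_v=f$ and $\pi$ is a probability measure on $S$. We denote by $q^\theta$ the expected evolution with constant rate $\theta$ and jump kernel $h^\theta$, and put $Q_\theta=\theta(h^\theta-I)$. We let $\theta\to\infty$ in two regimes.
\begin{itemize}
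\item[(I)] \emph{Unbounded collision operator.} Here $h^\theta=\int_0^\infty\theta e^{-\theta r}P_r\,dr$, where $P_r$ is a measurable Markov transition function with invariant law $\pi$, strongly continuous on $L^2(\pi)$. Its generator $\cL$ is sectorial: for some $C$,
\begin{align}
|\im\langle\cL\phi,\phi\rangle|\le C\re\langle(I-\cL)\phi,\phi\rangle,\qquad\phi\in\Dom(\cL).\label{sectorL}
\end{align}
\item[(II)] \emph{Fast switching.} Here $h^\theta=h$ is any fixed kernel with invariant law $\pi$.
\end{itemize}
In regime (I), $Q_\theta$ is the Yosida approximation of $\cL$. Condition \eqref{sectorL} holds for every reversible process. Until Section \ref{secsharp}, $\mfB$ is a complex Hilbert space and $f$ satisfies \eqref{sector}. Note that
\begin{align}
\re f(1+iy)\ge f(1),\qquad\frac{f(1+iy)}{1+iy}=b+\int_0^\infty e^{-(1+iy)s}\,\bar\nu(s)\,ds.\label{line}
\end{align}
By the Riemann--Lebesgue lemma, \eqref{sector} forces $b=0$.

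\subsection{The variational form of the equation}
Let $\cH=L^2(\pi;\mfB)$ and $\cK=L^2([0,\infty),e^{-2t}dt;\cH)$. The formula $(U_sx)_v=U_s^vx_v$ defines a strongly continuous semigroup on $\cK$, with $\|U_s\|\le e^{-s}$. Let $-A$ generate the subordinate semigroup $\mathfrak U_r$. Thus $A$ realizes $f(\partial_t-G_v)$ on $\cK$. Since $\|\mathfrak U_r\|\le e^{-rf(1)}$, we have $A^{-1}=\int U_s\,\Lambda(ds)$, and \eqref{volterra} becomes
\begin{align}
q^\theta-w\in\Dom(A),\qquad A(q^\theta-w)=Q_\theta q^\theta.\label{strong}
\end{align}

\begin{lem}\label{form}
The form $\langle Ax,y\rangle$ on $\Dom(A)$ is closable. Its closure $a$ is bounded on its domain $\cF$, which is a Hilbert space for the norm $\|x\|_\cF^2=\re a(x,x)\ge f(1)\|x\|_\cK^2$. Moreover, $w\in\cF$.
\end{lem}
\begin{proof}
By Sz.-Nagy's theorem \cite[Theorem I.8.1]{SNF}, the contraction semigroup $e^sU_s$ is the compression of a strongly continuous unitary group. Hence for each $x$ there is a positive measure $m_x$, of mass $\|x\|^2$, with $\langle U_sx,x\rangle=\int e^{-s(1+iy)}m_x(dy)$. For $x\in\Dom(A)$ it follows that
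\begin{align*}
\langle Ax,x\rangle=\lim_{r\downarrow0}\int\frac{1-e^{-rf(1+iy)}}r\,m_x(dy).
\end{align*}
By Fatou's lemma $\re f(1+iy)$ is $m_x$-integrable, and by \eqref{sector} so is $|f(1+iy)|$, which dominates the integrand. Therefore $\langle Ax,x\rangle=\int f(1+iy)m_x(dy)$. This gives $\re\langle Ax,x\rangle\ge f(1)\|x\|^2$ and $|\im\langle Ax,x\rangle|\le C\re\langle Ax,x\rangle$. The form of a sectorial operator is closable \cite[Theorem VI.1.27]{katobook}, and the assertions on $a$ follow.

Let $\chi_n(t)=(nt\wedge1)\vee0$ and $x_n=\chi_nw$. Then $U_sx_n=\chi_n(\cdot-s)w$, so $x_n$ is in the domain of the generator of $U$. By \eqref{phil},
\begin{align*}
\langle Ax_n,x_n\rangle\le\|u\|_\cH^2\int_0^\infty\!\!\int_0^\infty e^{-2t}\big(\chi_n(t)-\chi_n(t-s)\big)\,dt\,\nu(ds)\le\|u\|_\cH^2\int_0^\infty(s\wedge1)\,\nu(ds).
\end{align*}
Thus $(x_n)$ is bounded in $\cF$ and converges to $w$ in $\cK$. By weak compactness, $w\in\cF$.
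\end{proof}

We now describe the limiting collision term. Expanding in an orthonormal basis of $L^2(e^{-2t}dt;\mfB)$ identifies $\cK$ with a direct sum of copies of $L^2(\pi)$, on each of which $\cL$ and $h$ act. In regime (I), let $\cE$ be the closure of the sectorial form $-\langle\cL x,y\rangle$ on $\cK$, and let $\cD$ be its domain. In regime (II), let $\cD=\{x\in\cK:hx=x\}$ and $\cE=0$. We call $q$ a \emph{variational solution} if $q\in\cF\cap\cD$ and
\begin{align}
a(q-w,\phi)+\cE(q,\phi)=0\qquad\text{for all }\phi\in\cF\cap\cD.\label{weak}
\end{align}
In regime (I) this is the weak form of
\begin{align*}
f(\partial_t-G_v)\big(q_v(t)-T_v(t)u(v)\big)=(\cL q)_v(t).
\end{align*}
In regime (II), if $h$ is ergodic, the elements of $\cD$ do not depend on $v$, and \eqref{weak} is the weak form of the averaged equation
\begin{align}
\int_Sf(\partial_t-G_v)\big(q(t)-T_v(t)u(v)\big)\,\pi(dv)=0.\label{averaged}
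\end{align}
As in \cite{kato78}, no density of $\cF\cap\cD$ is assumed. The datum enters through $w$, and we do not assert that $q(0+)=u$.

Put $\cE_\theta(x,y)=-\langle Q_\theta x,y\rangle_\cK$. Since $h^\theta$ is a contraction on $\cK$, we have $\re\cE_\theta(x,x)\ge0$. In regime (I) these are the usual approximating forms, see \cite[Section I.2]{MR}.

\begin{lem}\label{mosco}
Suppose that, along a sequence $\theta\to\infty$, $x_\theta\to x$ weakly in $\cK$ and $\re\cE_\theta(x_\theta,x_\theta)$ is bounded. Then $x\in\cD$, $\cE_\theta(x_\theta,\phi)\to\cE(x,\phi)$ for all $\phi\in\cD$, and $\re\cE(x,x)\le\liminf\re\cE_\theta(x_\theta,x_\theta)$.
\end{lem}
\begin{proof}
In regime (I), let $y_\theta=h^\theta x_\theta=\theta(\theta-\cL)^{-1}x_\theta$. Then $Q_\theta x_\theta=\cL y_\theta$, whence
\begin{align*}
\cE_\theta(x_\theta,\phi)=\cE(y_\theta,\phi),\qquad\cE_\theta(x_\theta,x_\theta)=\cE(y_\theta,y_\theta)+\theta\|x_\theta-y_\theta\|^2.
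\end{align*}
Thus $x_\theta-y_\theta\to0$ and $y_\theta$ is bounded in $\cD$ for the form norm. Hence $y_\theta\to x$ weakly in $\cD$, which gives all three assertions.

In regime (II), $\|x_\theta-hx_\theta\|^2\le2\re\langle x_\theta-hx_\theta,x_\theta\rangle=O(1/\theta)$, so $hx=x$. A Hilbert space contraction and its adjoint have the same fixed vectors, so $\cE_\theta(x_\theta,\phi)=0$ for $\phi\in\cD$. The last assertion is clear, since $\cE=0$.
\end{proof}

\subsection{The governing equation at infinite rate}
\begin{te}\label{limit}
Let $\mfB$ be a Hilbert space, let $f$ satisfy \eqref{sector}, and let $T_v$ and $u$ be as in A1). In each of the regimes (I) and (II) there is exactly one variational solution $q$. It has a continuous version $q:(0,\infty)\to\cH$. As $\theta\to\infty$, $q^\theta\to q$ in $\cF$, and $q^\theta(t)\to q(t)$ in $\cH$ uniformly on compact subsets of $(0,\infty)$.
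\end{te}
\begin{proof}
The space $\cF\cap\cD$ is a Hilbert space for the norm $(\|x\|_\cF^2+\re\cE(x,x))^{1/2}$, and $a+\cE$ is bounded and coercive on it. Since $w\in\cF$, the Lax--Milgram lemma gives existence and uniqueness.

By \eqref{strong} and Lemma \ref{form}, $q^\theta\in\cF$ and
\begin{align}
a(q^\theta,\phi)+\cE_\theta(q^\theta,\phi)=a(w,\phi),\qquad\phi\in\cF.\label{weaktheta}
\end{align}
The choice $\phi=q^\theta$ gives
\begin{align}
\|q^\theta\|_\cF^2+\re\cE_\theta(q^\theta,q^\theta)=\re a(w,q^\theta)\le C\|w\|_\cF\|q^\theta\|_\cF,\label{energy}
\end{align}
so both terms on the left are bounded in $\theta$. By Lemma \ref{mosco} and \eqref{weaktheta}, every weak limit point of $q^\theta$ in $\cF$ is a variational solution. Hence $q^\theta\to q$ weakly in $\cF$. Now \eqref{energy}, Lemma \ref{mosco} and \eqref{weak} with $\phi=q$ yield
\begin{align*}
\limsup_{\theta\to\infty}\|q^\theta\|_\cF^2\le\re a(w,q)-\re\cE(q,q)=\|q\|_\cF^2.
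\end{align*}
The convergence is therefore strong in $\cF$, and in particular in $\cK$.

It remains to treat fixed times. We may realize the epochs $\tau_n$ as the values of $\sigma$ at the points of an independent Poisson process of rate $\theta$. For $0<t<t'$, let $p(t,t')$ be the probability that the range of $\sigma$ meets $[t,t']$. Off this event there is no epoch in $[t,t']$, and
\begin{align*}
\|\cT(t')u(V(t'))-\cT(t)u(V(t))\|\le\|w_{V(t)}(t'-t)-u(V(t))\|.
\end{align*}
If $v_1$ has law $\pi$, so does $V(t)$, because $N(t)$ is independent of the chain. By Jensen's inequality,
\begin{align*}
\|q^\theta(t')-q^\theta(t)\|_\cH\le2\|u\|_\infty\,p(t,t')+\|w(t'-t)-u\|_\cH.
\end{align*}
The right side does not depend on $\theta$. By \eqref{kesten} and dominated convergence, it tends to zero as $t$ and $t'$ tend to a fixed $t_0>0$. The family $(q^\theta)$ is thus equicontinuous at every point of $(0,\infty)$. Comparing $q^\theta(t_0)$ with its average over $[t_0,t_0+\delta]$, which converges, shows that $q^\theta(t_0)$ is Cauchy. By equicontinuity the convergence is locally uniform and the limit is continuous.
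\end{proof}

\begin{ex}[Ballistic scaling]
Let $f(\lambda)=\lambda^\alpha$, $0<\alpha<1$, so that the waiting times have a Mittag-Leffler law with infinite mean. In regime (II), taking $\theta=c^\alpha$ amounts to dividing the waiting times of rate $1$ by $c$. Hence $q^\theta(t)$ is the expectation at time $ct$ of the evolution with rate $1$ and generators $G_v/c$. For translations with independent uniform directions, this is the superdiffusive scaling of \cite[Section 5.2]{RT}. By Theorem \ref{limit}, the limit exists and solves \eqref{averaged} for any ergodic chain and any contraction semigroups. These may be, for instance, unitary groups whose generators have domains with trivial intersection.
\end{ex}

\begin{ex}[Diffusing velocities]
Let $W$ be a c\`adl\`ag Markov process on $S\subset\R^d$ as in regime (I), such as Brownian motion on the sphere or the standard Ornstein--Uhlenbeck process. Let $T_v$ be the translation at velocity $v$ on $\mfB=L^2(\R^d)$, and let $v\mapsto u(\cdot,v)\in\mfB$ be bounded and continuous. Put $V=W\circ L$, with $L$ independent of $W$. Then
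\begin{align*}
q(x,v,t)=\E^vu\Big(x+\int_0^tV(s)\,ds,\,V(t)\Big)
\end{align*}
is the unique variational solution of $f(\partial_t-v\cdot\nabla_x)\big(q-u(x+vt,v)\big)=\cL q$.

Indeed, let $\eta$ be an independent compound Poisson process with rate $1$ and standard exponential jumps. The process that defines $q^\theta$ can be realized as $V_\theta(s)=W(\eta(\theta L(s))/\theta)$. When started from $\pi$, $W$ is stationary and so has no fixed discontinuities. The law of large numbers then gives $V_\theta(s)\to V(s)$ a.s., for each $s>0$. By Fubini's theorem and local boundedness of the paths, $\int_0^tV_\theta\,ds\to\int_0^tV\,ds$ a.s. Hence $q^\theta(t)\to q(t)$ in $\cH$, and Theorem \ref{limit} applies.
\end{ex}

\subsection{On the sharpness of the assumptions}\label{secsharp}
We now drop \eqref{sector} and the Hilbert structure. Let $\widetilde q^{\,\theta}=\int_0^\infty e^{-t}q^\theta(t)\,dt$. If $q^\theta(t)$ converges weakly for almost every $t$, then $\widetilde q^{\,\theta}$ converges weakly, by dominated convergence.

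\begin{te}\label{sharp}
In each of the following cases there is an evolution satisfying A1) for which $\widetilde q^{\,\theta}$ has no weak limit in $L^2(\pi;\mfB)$ as $\theta\to\infty$:
\begin{enumerate}
\item $f$ is any Bernstein function violating \eqref{sector}, and $\mfB=\mathbb C$;
\item $f$ is arbitrary, and $\mfB=\ell^1$;
\item $f$ is arbitrary, $\mfB=\ell^2$, and \eqref{sectorL} is omitted from regime (I).
\end{enumerate}
In (1) and (2) there are examples both in regime (I), with $\cL$ self-adjoint, and in regime (II). In particular, in either regime, $q^\theta(t)$ converges for all $t>0$ and all evolutions on Hilbert spaces if and only if \eqref{sector} holds.
\end{te}
\begin{proof}
We omit the index $\theta$ from $\widetilde q$. The Laplace transform of \eqref{volterra} at $1$ is
\begin{align}
\widetilde q_v-(I-G_v)^{-1}u(v)=f(I-G_v)^{-1}(Q_\theta\widetilde q\,)_v,\label{laplace}
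\end{align}
where $f(I-G_v)^{-1}=\int e^{-s}T_v(s)\Lambda(ds)$. On an eigenvector of $G_v$ with eigenvalue $-\zeta$, this operator is multiplication by $1/f(1+\zeta)$.

For (1) and (2) we take $S=\{0,1,2,\dots\}$, weights $\pi_j>0$, a constant datum $u$, and $G_0=0$. In regime (I), let $\cL$ be the self-adjoint Markov generator of the Dirichlet form $\sum_{j\ge1}\pi_j\rho_j|\phi_j-\phi_0|^2$ on its maximal domain, where $0<\rho_j<\infty$. Testing with indicator functions gives $(\cL\phi)_j=\rho_j(\phi_0-\phi_j)$ for $j\ge1$. Since $Q_\theta=\theta(h^\theta-I)=\cL h^\theta$, we obtain, with $\rho_0=\infty$,
\begin{align*}
(Q_\theta\widetilde q\,)_j=\vartheta_j(m-\widetilde q_j),\qquad m:=(h^\theta\widetilde q\,)_0,\qquad\frac1{\vartheta_j}:=\frac1\theta+\frac1{\rho_j}.
\end{align*}
In regime (II) we take $h_j=\pi$, and the same formula holds with all $\rho_j=\infty$. Put $\varphi_\rho=(1/\rho+1/f)^{-1}$. Solving \eqref{laplace} for $(Q_\theta\widetilde q\,)_j$ and using the invariance of $\pi$, we get
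\begin{align}
\sum_{j\ge0}\pi_j\,\varphi_{\vartheta_j}(I-G_j)\big(m-(I-G_j)^{-1}u\big)=0.\label{star}
\end{align}
Also $m-\widetilde q_0=f(1)(\widetilde q_0-u)/\theta\to0$. It therefore suffices to show that $m$ has no weak limit.

(1) Since \eqref{sector} fails, \eqref{line} and complex conjugation allow us to choose $y_j\in\R$ such that the numbers $z_j=f(1+iy_j)$, $j\ge1$, satisfy
\begin{align*}
|z_1|\ge10,\qquad|z_{j+1}|\ge10^j|z_j|,\qquad\Big|\frac{z_j}{|z_j|}-(-1)^ji\Big|\le10^{-j}.
\end{align*}
Let $y_0=0$, $z_0=f(1)$, $G_j=-iy_j$ and $u=1$. For $j\ge1$ let $\rho_j\ge|z_{j+1}|$ and $\pi_j=1/|z_j|$, so that $\pi_0\ge8/9$. Then \eqref{star} reads $Z(\theta)m=Y(\theta)$, where
\begin{align*}
Z(\theta)=\sum_{j\ge0}\pi_j\frac{\vartheta_jz_j}{\vartheta_j+z_j},\qquad Y(\theta)=\sum_{j\ge0}\pi_j\frac{\vartheta_j}{\vartheta_j+z_j}\,\frac{z_j}{1+iy_j}.
\end{align*}
By \eqref{line}, $|z_j/(1+iy_j)|\le f(1)$. Hence $Y(\theta)$ converges to a limit of modulus at least $(2\pi_0-1)f(1)>0$.

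Take $\theta=|z_nz_{n+1}|^{1/2}$. For $1\le j\le n$, the $j$-th term of $Z(\theta)$ differs from $z_j/|z_j|$ by at most $|z_j|/\vartheta_j\le|z_j|/\theta+10^{-j}$. For $j>n$ its modulus is at most $\theta/|z_j|$. Summing, we find
\begin{align*}
\Big|Z(\theta)-\pi_0f(1)-\sum_{j=1}^n(-1)^ji\Big|\le\frac29+o(1),\qquad n\to\infty.
\end{align*}
Along this sequence $Z$ is bounded and does not converge. If $m$ converged, its limit would be non-zero, and $Z=Y/m$ would converge, a contradiction.

(2) Let $e_1,e_2,\dots$ be the standard basis of $\ell^1$, and let $u=e_1$ and $\pi_j=2^{-j-1}$. For $j\ge1$ let $G_j=-c_jN_j$, where $N_j$ is the projection $N_jx=x_j(e_j-e_{j+1})$. The semigroup $T_j$ moves mass from $j$ to $j+1$ at rate $c_j$. It is thus a contraction, and $m$ is a probability vector. Choose first $c_j$, and then $\rho_j$, so large that $\pi_j(\varphi_{\rho_j}(1+c_j)-\varphi_{\rho_j}(1))\ge2^j$. Equation \eqref{star} becomes
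\begin{align*}
\gamma m+\sum_{j\ge1}\kappa_jN_jm=\gamma e_1+\beta(e_2-e_1),
\end{align*}
where $\kappa_j=\pi_j(\varphi_{\vartheta_j}(1+c_j)-\varphi_{\vartheta_j}(1))$ and
\begin{align*}
\gamma=\sum_{j\ge0}\pi_j\varphi_{\vartheta_j}(1)\le f(1),\qquad\beta=\pi_1\Big(\varphi_{\vartheta_1}(1)-\frac{\varphi_{\vartheta_1}(1+c_1)}{1+c_1}\Big).
\end{align*}
We have $\beta\ge0$, because $\lambda/\varphi_\rho(\lambda)$ is non-decreasing. Let $s_k=\sum_{j\ge k}m_j$. Adding the coordinates with index larger than $k$ gives $f(1)s_{k+1}\ge\kappa_k(s_k-s_{k+1})$. Since $s_1=1$ and $\vartheta_j\to\rho_j$, it follows that
\begin{align*}
\liminf_{\theta\to\infty}s_k\ge\prod_{j\ge1}\big(1+2^{-j}f(1)\big)^{-1}>0\qquad\text{for every }k.
\end{align*}
The tails of a weak limit of $m$ would obey the same bound, which is impossible in $\ell^1$.

(3) Let $S=\R/2\pi\mathbb Z$ with the uniform law, and let $P_r\phi=\phi(\cdot+r)$. On $\ell^2(\mathbb Z)$ let $(Dx)_n=nx_n$. Put $d_j=2^{2^j}$, and let $\xi$ be a unit vector supported on $\{\pm d_j:j\ge1\}$, with $|\xi_{\pm d_j}|^2=cj/d_j$ for a constant $c>0$. Finitely supported vectors are dense in the hyperplane $\xi^\perp$, which therefore has an orthonormal basis $(g_k)$ contained in $\Dom(D)$. Choose $c_k>0$ with
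\begin{align}
\sum_k\frac{\|Dg_k\|^2}{f(1+c_k)}\le1.\label{small}
\end{align}
Define a self-adjoint operator $G$ by $G\xi=0$ and $Gg_k=-c_kg_k$. Let $T_v(t)=e^{ivD}e^{tG}e^{-ivD}$ and $u(v)=e^{ivD}\xi$.

By rotation invariance, $\widetilde q_v=e^{ivD}\widetilde q_0$. Hence $(Q_\theta\widetilde q\,)_0=B\widetilde q_0$, where $B=i\theta D(\theta-iD)^{-1}$ is bounded and dissipative, and $\|Bg_k\|=\|B^*g_k\|\le\|Dg_k\|$. Equation \eqref{laplace} at $v=0$ reads
\begin{align}
f(I-G)\widetilde q_0-B\widetilde q_0=f(1)\xi.\label{rot}
\end{align}
Write $\widetilde q_0=\gamma\xi+y$ with $y\perp\xi$, so that $\gamma=\langle\widetilde q,u\rangle_\cH$. Put $R^2=\langle f(I-G)y,y\rangle$. By \eqref{small} and the Cauchy--Schwarz inequality, $|\langle B\xi,y\rangle|$ and $|\langle By,\xi\rangle|$ are at most $R$. Pairing \eqref{rot} with $y$ and taking real parts gives $R\le|\gamma|$. Pairing it with $\xi$ then gives
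\begin{align*}
\big|(f(1)+Z(\theta))\gamma-f(1)\big|\le|\gamma|,\qquad Z(\theta):=-\langle B\xi,\xi\rangle=2c\sum_{j\ge1}\frac{j\,\theta d_j}{\theta^2+d_j^2}.
\end{align*}
Along $\theta=d_n$ we have $Z\ge cn$, so $\gamma\to0$. Along $\theta=d_n^{3/2}$ we have $Z=O(nd_n^{-1/2})$, so $\liminf|\gamma|\ge f(1)/(f(1)+1)$. Thus $\gamma$ has no limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASTT} G. Ascione, E. Scalas, B. Toaldo and L. Torricelli. Time-changed Markov processes and space-time coupled non-local equations. arXiv:2412.14956.

\bibitem{BBW} H. Berens, P.L. Butzer and U. Westphal. Representation of fractional powers of infinitesimal generators of semigroups. \emph{Bull. Amer. Math. Soc.} 74, 191--196, 1968.

\bibitem{bertoin} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BKK} A. Bobrowski, B. Ka\'zmierczak and M. Kunze. An averaging principle for fast diffusions in domains separated by semi-permeable membranes. arXiv:1603.00494.

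\bibitem{chen} Z.-Q. Chen. Time fractional equations and probabilistic representation. \emph{Chaos Solitons Fractals} 102, 168--174, 2017.

\bibitem{CDX} Z.-Q. Chen, W. Deng and P. Xu. Feynman--Kac transform for anomalous processes. \emph{SIAM J. Math. Anal.} 53, 6017--6047, 2021.

\bibitem{FJBE} R. Friedrich, F. Jenko, A. Baule and S. Eule. Anomalous diffusion of inertial, weakly damped particles. \emph{Phys. Rev. Lett.} 96, 230601, 2006.

\bibitem{GH} R. Griego and R. Hersh. Theory of random evolutions with applications to partial differential equations. \emph{Trans. Amer. Math. Soc.} 156, 405--418, 1971.

\bibitem{kac} M. Kac. A stochastic model related to the telegrapher's equation. \emph{Rocky Mountain J. Math.} 4, 497--509, 1974.

\bibitem{kato61} T. Kato. Fractional powers of dissipative operators. \emph{J. Math. Soc. Japan} 13, 246--274, 1961.

\bibitem{katobook} T. Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

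\bibitem{kato78} T. Kato. Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups. In \emph{Topics in Functional Analysis}, 185--195, Academic Press, 1978. (The extension to sectorial forms in the addendum is due to B. Simon.)

\bibitem{KS} V. Korolyuk and A. Swishchuk. \emph{Semi-Markov Random Evolutions}. Kluwer, 1995.

\bibitem{kurtz} T.G. Kurtz. A random Trotter product formula. \emph{Proc. Amer. Math. Soc.} 35, 147--154, 1972.

\bibitem{MR} Z.-M. Ma and M. R\"ockner. \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}. Springer, 1992.

\bibitem{MSSZ} M. Magdziarz, H.-P. Scheffler, P. Straka and P. \.Zebrowski. Limit theorems and governing equations for L\'evy walks. \emph{Stochastic Process. Appl.} 125, 4021--4038, 2015.

\bibitem{mat} M. Matolcsi. On the relation of closed forms and Trotter's product formula. \emph{J. Funct. Anal.} 205, 401--413, 2003.

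\bibitem{ORT} E. Orsingher, C. Ricciuti and B. Toaldo. On semi-Markov processes and their Kolmogorov's integro-differential equations. \emph{J. Funct. Anal.} 275, 830--868, 2018.

\bibitem{PTW} \L. P\l ociniczak, M.A. Teuerle and H. Woszczek. Asymmetric L\'evy walks driven by convex combination of fractional material derivatives. arXiv:2602.02169.

\bibitem{RT} C. Ricciuti and B. Toaldo. From semi-Markov random evolutions to scattering transport and superdiffusion. \emph{Comm. Math. Phys.} 401, 2999--3042, 2023. arXiv:2008.07368.

\bibitem{schilling} R.L. Schilling. Subordination in the sense of Bochner and a related functional calculus. \emph{J. Austral. Math. Soc. Ser. A} 64, 368--396, 1998.

\bibitem{SSV} R.L. Schilling, R. Song and Z. Vondra\v cek. \emph{Bernstein Functions: Theory and Applications}. Second edition, De Gruyter, 2012.

\bibitem{SNF} B. Sz.-Nagy and C. Foia\c s. \emph{Harmonic Analysis of Operators on Hilbert Space}. North-Holland, 1970.

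\bibitem{wos} H. Woszczek. Multidimensional fractional material derivative: measure-valued solutions and probabilistic properties. arXiv:2609.20060.

\end{thebibliography}
\end{document}
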